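# Soft Bootstrap to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The soft bootstrap builds effective field theories (EFTs) from soft blocks, the contact amplitudes that vanish in every single soft limit. We solve it for massless scalars at tree level, at all multiplicities and all orders in derivatives, for arbitrary flavor structure and any dimension $D\ge4$. We prove that every soft block can be written with a momentum on each leg, with exactly two exceptions: the 4-pt two-derivative block and the Wess-Zumino-Witten (WZW) block. As a consequence, a tree S-matrix has a unique Lagrangian in a certain normal form, and every Adler zero or flavor-rotating soft theorem comes from a symmetry of that Lagrangian. When all flavors obey such a theorem, the solutions are exactly the coset theories with their higher-derivative and WZW terms. For the Adler zero, a block with $n$ legs seeds a consistent EFT if and only if it is invariant under a Lie algebra read off from the 4-pt amplitude. This is already decided at $n+2$ points.

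## I. Introduction

Soft bootstrap asks which EFTs can be built from locality, factorization and a prescribed soft limit. The question goes back to Susskind and Frye, who obtained multi-pion amplitudes from the Adler zero [1,2]. It was revived by soft recursion relations [3] and by the infrared construction of Goldstone Lagrangians [4].

Low and Yin [5] carried the program to $\mathcal O(p^4)$. They listed the single-trace and double-trace soft blocks in $D=4$ and tested them up to 8 or 9 points, in part numerically. Two theories survived: the nonlinear sigma models (NLSMs) for the adjoint of $SU(N)$ and the fundamental of $SO(N)$. They suggested that the correspondence between blocks and operators persists to all orders.

That correspondence has since been used to build chiral operator bases through $\mathcal O(p^{10})$ [6–8]. It agrees, where compared, with the operators of the coset (CCWZ) construction [9], which can be counted by Hilbert series [10]. On the Lagrangian side, Cheung, Helset and Parra-Martinez [11] showed that the Adler zero requires a locally symmetric field space and is preserved by covariantly constant couplings; see also [12]. Cheung and Moss [13] derived symmetry from the Adler zero under a unitarity assumption that excludes higher-derivative operators. Kampf, Novotný, Shifman and Trnka [14] found non-vanishing soft theorems for non-symmetric cosets and asked which other theories obey them.

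To our knowledge, completeness at all orders has not been proved. The difficulty is that a polynomial may be soft only because of momentum conservation, as happens for the WZW term. Further polynomials of this kind could appear at high orders and would have no CCWZ counterpart. We show that there are none, and use this to classify all solutions without assuming a Lagrangian, a symmetry group or a flavor ordering.

Section II sets up the problem and treats the leading block. Section III classifies all soft blocks. Section IV matches S-matrices to Lagrangians and soft theorems to symmetries. Section V lists the consistent EFTs and revisits those of Ref. [5]. A summary follows, and two appendices contain the kinematic and geometric lemmas.

## II. Soft Bootstrap with Arbitrary Flavor

### A. An Overview

Consider real massless scalars with flavor space $F=\mathbb R^{N_f}$ and flavor metric $\delta_{ab}$. Momenta are complex and incoming. We write $P_I=\sum_{i\in I}p_i$, $P$ for the total momentum, and $s_{ij}=2p_i\cdot p_j$. The on-shell variety $X_n$ has coordinate ring
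$$
\mathcal R_n=\mathbb C[p_1,\dots,p_n]/(p_i^2,\,P^\mu).\tag{1}
$$
Let $K_n^{(k)}$ be its $SO(D)$ invariants of degree $k$. They are polynomials in the $s_{ij}$ and in Levi-Civita contractions, and they split into parity-even and parity-odd parts. For $n\le3$ the only invariants are constants.

A *channel* is a splitting $\{I,I^c\}$ with at least three legs on each side. A *tree S-matrix* is a collection $M_n^{a_1\cdots a_n}$, $n\ge4$, with $M_3=0$. Each $M_n$ is a formal sum of homogeneous terms $M_n^{(k)}$ with $k$ bounded below, subject to three conditions:

1. $M_n^{(k)}$ is Lorentz invariant and Bose symmetric, with real coefficients in the variables $ip_j$.
2. $M_n^{(k)}\prod_{\rm channels}P_I^2$ is a polynomial.
3. In each channel,
$$
P_I^2M_n\big|_{P_I^2=0}=-\sum_c M_L^{\cdots c}\,M_R^{c\cdots}.\tag{2}
$$

A polynomial obeying condition 1 is a *contact term*. Appendix A shows that the $P_I^2$ generate distinct prime ideals in the domain $\mathcal R_n$. A numerator that vanishes in every channel is therefore divisible by $\prod P_I^2$. Hence **two tree S-matrices that agree below $n$ legs differ at $n$ legs by contact terms.**

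For $x\in F$ and $A\in\mathfrak{so}(F)$ define the soft limit and the flavor rotation
$$
(\sigma_xM)_n^{a_1\cdots a_n}=x^aM_{n+1}^{a_1\cdots a_na}\big|_{p_{n+1}=0},\qquad
(A\cdot M)_n^{a_1\cdots a_n}=\sum_jA_{a_jb}M_n^{a_1\cdots b\cdots a_n}.\tag{3}
$$
The limit exists because no channel denominator vanishes identically at $p_{n+1}=0$. We say that $M$ obeys the *soft theorem* $(x,A)$ if
$$
(\sigma_xM)_n=(A\cdot M)_n\qquad\text{for all }n\ge3.\tag{4}
$$
For $A=0$ this is the Adler zero of the flavor $x$. For $x=0$ it is an unbroken symmetry. The general case is the soft theorem of Ref. [14]. The pairs $(x,A)$ obeyed by $M$ form a vector space $\mathfrak g_M$.

### B. Soft Blocks at $\mathcal O(p^2)$

Following Ref. [5], a *soft block* is a contact term that vanishes whenever one momentum vanishes. The first example is $M_4^{(2)}$. Define a tensor $R$ by $M_4^{(2)abcd}|_{s_{12}=0}=R^{abcd}s_{13}$. Exchanging legs 2 and 3 gives the value at $s_{13}=0$, so
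$$
M_4^{(2)abcd}=R^{abcd}s_{13}+R^{acbd}s_{12}.\tag{5}
$$
Bose symmetry under $(12)$, $(13)(24)$ and $(24)$ gives, in turn,
$$
R^{abcd}=-R^{bacd},\qquad R^{abcd}=R^{cdab},\qquad R^{abcd}+R^{acdb}+R^{adbc}=0.\tag{6}
$$
These are the symmetries of a Riemann tensor, as expected from Ref. [11]. We define the antisymmetric matrices
$$
T(x,y)_{cd}=x^ay^bR^{abcd},\qquad \mathfrak h_R={\rm span}\{T(x,y)\}\subset\mathfrak{so}(F).\tag{7}
$$

## III. All Orders in the Derivative Expansion

### A. General Remarks

Call a block *manifest* if it is represented by an invariant polynomial in which every monomial contains every momentum. These are the vertices of operators with a derivative on each field, so they have $k\ge n$. Flavor indices are spectators in this section, and Bose symmetry can be restored by averaging.

- **Result 1.** *For $n\ge4$, every element of $K_n^{(k)}$ that vanishes in all single soft limits is manifest, with two exceptions. For $(n,k)=(4,2)$ the soft polynomials are spanned by $s_{12}$ and $s_{13}$. For $(n,k)=(D+1,D)$ they are the multiples of $\varepsilon(p_1,\dots,p_D)$.*

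The task is to find a representative that stays soft when momentum conservation is dropped. We use Koszul homology [15]. The treatment of momentum conservation by rings and cohomology comes from Ref. [10], and an analogous lifting problem for gauge Ward identities is treated in Ref. [16].

### B. Lifting a Soft Block

For a set $J$ of legs let $\mathcal A_J=\mathbb C[p_j,\ j\in J]/(p_j^2)$, with no momentum conservation. Introduce anticommuting variables $\theta^\mu$ of degree one, and let $\Lambda^q$ be the span of their $q$-fold products. At fixed total degree $k$ set
$$
C^r_q=\bigoplus_{|J|=n-r}\big(\mathcal A_J\otimes\Lambda^q\big)^{SO(D)}.\tag{8}
$$
There are two commuting differentials:

- $\kappa=P_J^\mu\,\partial/\partial\theta^\mu$ lowers $q$.
- $\rho$ raises $r$. It is the alternating sum of the maps that set one $p_j$ to zero.

Taking invariants preserves exactness, because finite-dimensional representations of $SO(D)$ are completely reducible.

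*Cohomology of $\rho$.* Before taking invariants, the $\rho$-complex is $\Lambda^q$ times the tensor product of the $n$ two-term complexes $\mathcal A_{\{j\}}\to\mathbb C$. Each of these maps is onto. By the Künneth formula, $\rho$ is exact at every $r\ge1$. Its kernel on $C^0_0$ consists of the invariant polynomials with every momentum in every monomial.

*Homology of $\kappa$.* Denote it by $H_q(J)$. Then $H_0(J)=K^{(k)}_{|J|}$. For $q\ge1$ there are three cases.

- For $|J|\ge3$, the $P_J^\mu$ form a regular sequence in $\mathcal A_J$ by Appendix A. So $H_q(J)=0$.
- For $|J|=1,2$, the $p_j^2$ and the $P_J^\mu$ are separately regular sequences in the polynomial ring. By the symmetry of Tor we may first set $P_J=0$ and then take the Koszul homology of the $p_j^2$. For one leg this is the sequence $(0)$ in $\mathbb C$. For two legs it is $(p^2,p^2)$ in $\mathbb C[p]$. In both cases only $q=1$ survives, and it equals $\mathbb C$ or $\mathbb C[p]/(p^2)$, shifted by two in degree. Its only invariant has degree two.
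- For $J=\emptyset$ we have $\kappa=0$. The only invariant with $q\ge1$ is $\theta^0\cdots\theta^{D-1}$, which is parity-odd.

The only nonzero groups with $q\ge1$ are therefore
$$
H_1(J)=\mathbb C\quad(|J|=1,2;\ k=2),\qquad H_D(\emptyset)=\mathbb C\quad(k=D).\tag{9}
$$

Now represent a soft polynomial by $b_0\in C^0_0$. Softness means that $\rho b_0=\kappa b_1$ for some $b_1\in C^1_1$. We try to continue with
$$
\rho b_{r-1}=\kappa b_r,\qquad b_r\in C^r_r,\qquad r=2,\dots,n.\tag{10}
$$
The left-hand side is $\kappa$-closed, since $\kappa\rho b_{r-1}=\rho^2b_{r-2}=0$. The obstruction to solving Eq. (10) lies in the groups $H_{n-|J|-1}(J)$ with $|J|=n-r$. For $n\ge4$, Eq. (9) leaves only two possibilities: $|J|=2$ with $(n,k)=(4,2)$, and $J=\emptyset$ with $(n,k)=(D+1,D)$.

Suppose there is no obstruction, and run the argument backwards. Exactness of $\rho$ gives $b_n=\rho c_n$. Then $\rho(b_{n-1}-\kappa c_n)=0$, so $b_{n-1}-\kappa c_n=\rho c_{n-1}$. Continuing, we reach
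$$
\rho\,(b_0-\kappa c_1)=0,\qquad c_1\in C^0_1 .
$$
Since $\kappa c_1$ vanishes when $P=0$, the polynomial $b_0-\kappa c_1$ is a manifest representative.

In the two exceptional cases $k<n$, so no nonzero block is manifest. For $(4,2)$ all of $K_4^{(2)}$ is soft. For $(D+1,D)$ the $b_r$ can be chosen linearly in the block, and the obstruction is a single number. The space of blocks thus has dimension at most one, and it contains $\varepsilon(p_1,\dots,p_D)$. This proves Result 1.

### C. Counting the Soft Blocks

Fix a degree and a parity, excluding $k=0$, $k=2$ and the odd part of $k=D$. We call such a sector *regular*. There $\kappa$ has homology only at $q=0$. The complex of soft limits $K_n^{(k)}\to\bigoplus K_{n-1}^{(k)}\to\cdots$ then has the same cohomology as the total complex (8), graded by $r-q$. Exactness of $\rho$ makes this cohomology vanish in positive degree. Taking the Euler characteristic,
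$$
\dim\{\text{soft polynomials in }K_n^{(k)}\}=\sum_{m=4}^n(-1)^{n-m}\binom nm\dim K_m^{(k)}.\tag{11}
$$

This can be compared with published computer calculations. For $n=k=6$ in $D=4$ it gives $205-6\cdot40+15\cdot4=25$, as in Ref. [8]. For parity-even blocks with $n=8$, $k=10$ and no Gram constraints it gives
$$
42504-8\cdot8568+28\cdot1287-56\cdot126+70\cdot6=3360,
$$
as in Table I of Ref. [6].

## IV. Matching to Lagrangians

### A. A Normal Form

Let $\mathcal B_m^{(k)}$ be the space of Bose-symmetric manifest blocks with $m$ flavor indices and degree $k$. It is a representation of $GL(F)$, so a function $\lambda(\pi)$ with values in it is a tensor field on field space.

Fix a linear choice of manifest off-shell representatives for the kinematic polynomials, compatible with permutations and parity. Given a metric $g$ on field space, define the operator $O[\lambda]$ as $1/m!$ times the representative of $\lambda(\pi)$, with the following replacement on each leg $j$:
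$$
p_{j\mu_1}\cdots p_{j\mu_l}\ \to\ i^l\,\nabla_{(\mu_1}\cdots\nabla_{\mu_{l-1}}\partial_{\mu_l)}\pi^{a_j}.
$$
Here $\nabla$ is the pullback of the Levi-Civita connection of $g$. Consider
$$
\mathcal L=\tfrac12g_{ab}\,\partial_\mu\pi^a\partial^\mu\pi^b-U+\tfrac1{D!}\varepsilon^{\mu_1\cdots\mu_D}\beta_{a_1\cdots a_D}\partial_{\mu_1}\pi^{a_1}\cdots\partial_{\mu_D}\pi^{a_D}+\sum_{m,k}O[\lambda_m^{(k)}].\tag{12}
$$
All couplings are formal power series in $\pi$. The action depends on $\beta$ only through the closed form $\omega=d\beta$. We say that the *couplings* $(g,U,\omega,\lambda)$ are in normal form if
$$
g_{ab}(\pi)\,\pi^b=\pi^a,\qquad U=\mathcal O(\pi^4).\tag{13}
$$
The first condition selects Riemann normal coordinates and implies $g=\delta+\mathcal O(\pi^2)$. All vertices then have at least four legs.

- **Result 2.** *Every tree S-matrix arises from exactly one set of couplings in normal form. A nonzero first-order variation of the couplings within the normal form changes the S-matrix at first order.*

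Assign to a term of Taylor degree $r$ in $g$, $U$, $\omega$ or $\lambda_m^{(k)}$ the *weight* $r+2$, $r$, $r+D+1$ or $r+m$, respectively. This is the number of legs of its first vertex. The Feynman rules give
$$
M_n=\Phi_n(\text{couplings of weight }n)+(\text{terms involving only lower weights}).\tag{14}
$$
Here $\Phi_n$ is linear: it is the on-shell vertex with $\nabla$ replaced by $\partial$. By Section II A and induction on $n$, both claims follow once $\Phi_n$ is shown to be an isomorphism onto the contact terms.

Manifest blocks have $k\ge m\ge4$, and parity-odd ones need $m\ge D+1$. So the $\lambda$'s contribute only to regular sectors, and we can treat each sector separately.

*Degree zero.* The contact terms are symmetric flavor tensors, which are the Taylor coefficients of $-U$.

*Degree two.* A Bose-symmetric expression $\sum_{i<j}w_{ij}\,p_i\cdot p_j$ is the vertex of $\frac12\gamma_{ab}(\pi)\partial\pi^a\cdot\partial\pi^b$, with $\gamma$ of degree $n-2$. The invariant relations of degree two are spanned by $p_i^2$ and $p_i\cdot P$. The vertex therefore vanishes on shell exactly when $w_{ij}=u_i+u_j$, that is, when $\gamma_{ab}=\partial_a\eta_b+\partial_b\eta_a$.

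On vector fields of degree $l\ge2$, consider the map
$$
\eta_a\ \mapsto\ (\partial_a\eta_b+\partial_b\eta_a)\pi^b=\partial_a(\eta\cdot\pi)+(l-1)\eta_a .\tag{15}
$$
If the image vanishes, contraction with $\pi^a$ gives $2l\,\eta\cdot\pi=0$, and then $\eta=0$. The map is thus bijective. Each contact term consequently has exactly one representative with $\gamma_{ab}\pi^b=0$.

*Degree $D$, parity-odd.* Bose-symmetric combinations of the $\varepsilon(p_{i_1},\dots,p_{i_D})$ are the vertices of $D$-forms $\beta$. The relations are spanned by $\varepsilon(P,p_{i_2},\dots,p_{i_D})$, whose Bose-symmetric combinations are the vertices of exact forms. By the Poincaré lemma, contact terms correspond one-to-one to closed forms $\omega$.

*Regular sectors.* Let $W\ne0$ be a contact term. Let $r$ be the largest number of momenta that can be set to zero without making $W$ vanish. Then $m=n-r\ge4$, and this $r$-fold limit is a soft block in the other $m$ legs. By Result 1 it is manifest. It is also symmetric in the flavors of the $r$ soft legs, so it is the $r$-th derivative of a unique homogeneous $\lambda_m^{(k)}(\pi)$ of degree $r$.

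In each term of $\Phi_n(\lambda)$, exactly $r$ legs carry no momentum. Thus $\Phi_n(\lambda)$ vanishes when $r+1$ legs are soft, and it has the same $r$-fold limits as $W$. Subtracting it from $W$ lowers $r$, which proves surjectivity. Applied to a sum of couplings of weight $n$, the same limit recovers the term of highest Taylor degree, which proves injectivity. This completes the proof of Result 2.

### B. From Soft Theorems to Symmetries

- **Result 3.** *A tree S-matrix obeys the soft theorem $(x,A)$ if and only if there is a formal vector field $\xi=x+A\pi+\mathcal O(\pi^2)$ whose Lie derivative $L_\xi$ annihilates all of its normal-form couplings. This vector field is unique.*

Nothing is assumed here about the soft limits of the other flavors.

First, for any $(x,A)$ there is a unique $\xi=x+A\pi+\cdots$ with $(L_\xi g)_{ab}\pi^b=0$. At first order in $\pi$ this equation holds because $A$ is antisymmetric. At order $l\ge2$, the degree-$l$ part of $\xi$ enters through the bijection (15).

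The case $n=3$ of Eq. (4) says that $x\cdot\partial$ annihilates the quartic term of $U$. Equivalently, $L_\xi U=\mathcal O(\pi^4)$. Either side of Result 3 implies this, so we assume it.

By covariance of Eq. (12), the substitution $\delta\pi=\xi(\pi)$ varies the couplings by their Lie derivatives. With our choices this variation stays within the normal form. We claim that it changes the amplitudes by
$$
\delta M_n=(\sigma_xM)_n-(A\cdot M)_n.\tag{16}
$$
This is a form of the geometric soft theorem [11]. We derive it with Berends-Giele currents [17].

Take a generic point of $X_n$ and commuting parameters $t_j$ with $t_j^2=0$. Let $\pi$ be a sum of plane waves with momenta $P_J$ and coefficients $\pi_J\prod_{j\in J}t_j$, for $1\le|J|\le n-2$. Take $\pi_{\{j\}}$ to be the flavor vector of leg $j$. Write $E_a=\delta S/\delta\pi^a$, and fix the remaining $\pi_J$ recursively by $E_J=0$ for $|J|\le n-2$. This is possible because $P_J^2\neq0$ for $2\le|J|\le n-2$. Now extract the coefficient of $t_1\cdots t_n$ in
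$$
\delta S[\pi]=\int E_a\,\xi^a(\pi).
$$
The left side is the sum of all trees with one vertex taken from $\delta S$, which is $\delta M_n$. The right side has three kinds of terms.

- The constant $x$ multiplies $E_{\{1,\dots,n\}}$, which is $M_{n+1}$ with one leg at zero momentum. No diagram is missing, because currents with $|J|\ge n-1$ could attach only to vertices with fewer than four legs.
- The term $A\pi_{\{j\}}$ multiplies $E_{\{1,\dots,n\}\setminus j}$, which is $M_n$ with the flavor index of leg $j$ left free. Since $A^T=-A$, these terms sum to $-A\cdot M_n$.
- Every other term contains some $E_J$ with $|J|\le n-2$ and vanishes.

This establishes Eq. (16). The soft theorem is thus equivalent to $\delta M=0$. By Result 2, that is equivalent to the vanishing of all the Lie derivatives, which proves Result 3.

Symmetries close under commutators, so $\mathfrak g_M$ is a Lie algebra. To find its bracket, use the normal-coordinate expansions of a metric and a Killing field,
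$$
g_{bd}=\delta_{bd}-\tfrac13R^{abcd}\pi^a\pi^c+\mathcal O(\pi^3),\qquad
\xi=x+A\pi-\tfrac13T(x,\pi)\pi+\mathcal O(\pi^3).\tag{17}
$$
The quartic vertex of this metric is
$$
\tfrac13\big[(R^{abcd}+R^{adcb})s_{13}+(R^{acbd}+R^{adbc})s_{12}+(R^{abdc}+R^{acdb})s_{14}\big].
$$
At $s_{12}=0$ it equals $R^{abcd}s_{13}$, so the curvature in Eq. (17) is the tensor $R$ of Eq. (5). With the convention $[\xi,\eta]^a=\eta^b\partial_b\xi^a-\xi^b\partial_b\eta^a$, Eqs. (6) and (17) give the classical formula [18]
$$
[(x,A),(y,B)]=\big(Ay-Bx,\ [A,B]-T(x,y)\big).\tag{18}
$$

## V. The Consistent EFTs

### A. General Cosets

Let $R$ obey Eq. (6). Call a subspace $\mathfrak g\subset F\oplus\mathfrak{so}(F)$ *admissible* if it projects onto $F$ and is a Lie algebra under Eq. (18). Write $\mathfrak h=\mathfrak g\cap\mathfrak{so}(F)$. By Section IV B, if every flavor obeys some soft theorem, then $\mathfrak g_M$ is admissible.

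Appendix B associates to each admissible $\mathfrak g$ a local coset space $G/H$ with an invariant metric $g_0$. Its curvature at the origin is $R$, and it has a Killing field $x+A\pi+\cdots$ for every $(x,A)\in\mathfrak g$.

- **Result 4.** *Fix $R$ and an admissible $\mathfrak g$. The tree S-matrices with this $R$ that obey all soft theorems in $\mathfrak g$ are exactly those of the $\mathfrak g$-invariant actions (12) on $(G/H,g_0)$. They are labeled one-to-one by an $\mathfrak h$-invariant element of each $\mathcal B_m^{(k)}$, together with an $\mathfrak h$-invariant $\omega_0\in\Lambda^{D+1}F$ such that*
$$
\sum_{j=0}^{D+1}(-1)^j(A_j\cdot\omega_0)(x_0,\dots,\widehat{x_j},\dots,x_{D+1})=0\quad\text{for all }(x_j,A_j)\in\mathfrak g.\tag{19}
$$

By Results 2 and 3, we must list the $\mathfrak g$-invariant couplings in normal form.

Let $g$ be the metric of a solution. By Result 3, the two-derivative theories with metrics $g$ and $g_0$ both obey the soft theorems in $\mathfrak g$. They agree at four points. If they agree below $n\ge5$ points, their difference at $n$ points is a contact term of degree two, and by Eq. (4) it is soft. It vanishes by Result 1. Hence the two theories have the same S-matrix, and $g=g_0$ by Result 2.

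An invariant tensor field is determined by its value at the origin. Indeed, if that value is zero, the lowest Taylor term is annihilated by every $x\cdot\partial$ and must vanish. The value at the origin has to be $\mathfrak h$-invariant, and every $\mathfrak h$-invariant value extends by the action of $G$. This gives $U=0$ and the stated labels for $\lambda$ and $\omega$.

It remains to impose $d\omega=0$. Invariance gives $x\cdot\partial\omega|_0=A\cdot\omega_0$, so the left side of Eq. (19) is $d\omega$ at the origin. Since $d\omega$ is invariant, it vanishes if and only if it vanishes there. This proves Result 4.

The invariant $O[\lambda]$ are CCWZ operators, and $\omega$ gives the WZW term [19,20]. Each derivative order has finitely many parameters, because $m\le k$. In particular, the theories sought in Ref. [14] are exactly the sigma models on locally homogeneous Riemannian spaces, with these corrections.

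### B. The Adler Zero

Suppose every flavor has the Adler zero. By Eq. (18), $[(x,0),(y,0)]=(0,-T(x,y))$ lies in $\mathfrak g_M$, so all amplitudes are $\mathfrak h_R$-invariant. In particular,
$$
T(x,y)\cdot R=0\qquad\text{for all }x,y\in F.\tag{20}
$$

Conversely, Eq. (20) says that $[C,T(x,y)]=T(Cx,y)+T(x,Cy)$ for all $C\in\mathfrak h_R$. So $F\oplus\mathfrak h_R$ closes under Eq. (18). The same relation is the Jacobi identity with two arguments in $F$. With three arguments in $F$ the Jacobi identity follows from Eq. (6), and the other cases hold for any matrices. Thus $F\oplus\mathfrak h_R$ is admissible; this is Cartan's construction of a symmetric space. Eq. (19) is automatic, since every $A_j$ lies in $\mathfrak h_R$. Results 1 and 4 now give:

- **Result 5.** *The tree S-matrices with the Adler zero are in one-to-one correspondence with the following data: a tensor $R$ obeying Eqs. (6) and (20), and an arbitrary $\mathfrak h_R$-invariant soft block for each $(n,k)$ with $k>2$.*

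### C. A Finite Test

We now locate the amplitude at which a non-invariant block fails. The tool is the commutator of two soft limits [11,21].

Assume $M_4^{(0)}=0$. Consider $M_{n+2}$ with $n\ge4$, where two legs have momenta $q_1,q_2$ and flavors $x,y$. By Result 2 we may use Feynman diagrams. Since that result was proved by induction on multiplicity, this is so even if the amplitudes are given only up to $n+2$ legs.

Near $q_1=q_2=0$, at generic hard momenta, the only singular propagators are $1/(p_j+q_1+q_2)^2$. A diagram contains at most one of them, attached to a quartic vertex. Put
$$
z_1=2p_j\cdot q_1,\qquad z_2=2p_j\cdot q_2,\qquad z_3=2q_1\cdot q_2 .
$$
The vertex and the propagator together give the flavor matrix
$$
-\frac{\alpha_1z_1+\alpha_2z_2+\alpha_3z_3+\mathcal O(z^2)}{z_1+z_2+z_3}.
$$
It acts on leg $j$ of a regular factor that tends to $M_n$. Setting $q_2=0$ and then sending $q_1\to0$ gives $-\alpha_1$. The opposite order gives $-\alpha_2$. At $z_3=0$, $z_2=-z_1$ the vertex is on shell, so Eq. (5) gives $\alpha_1-\alpha_2=T(x,y)$. The regular diagrams do not depend on the order of the limits. Therefore, at each order in derivatives,
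$$
(\sigma_x\sigma_y-\sigma_y\sigma_x)M=-T(x,y)\cdot M.\tag{21}
$$

The Adler zero of $M_{n+2}^{(k)}$ alone thus forces $M_n^{(k)}$ to be $\mathfrak h_R$-invariant. By Result 5, invariance is also sufficient for consistency. We conclude:

- **Result 6.** *A tensor $R$ seeds a theory with the Adler zero if and only if the 6-pt amplitude at $\mathcal O(p^2)$ can be given the Adler zero. A block with $n$ legs and $k>2$, added to such a theory, extends to all multiplicities and orders if and only if $M_{n+2}^{(k)}$ can be given the Adler zero.*

### D. Adjoint of $SU(N)$ and Fundamental of $SO(N)$

We return to $D=4$ and the theories of Ref. [5].

The single-trace block has $R^{abcd}\propto f^{abe}f^{cde}$, so $\mathfrak h_R=\mathfrak{su}(N)$. Its invariant tensors are spanned by products of traces [22]. Every single-trace or multi-trace block is therefore consistent at every order, and there are no others. No $U(1)$ decoupling relation is needed at higher orders. The WZW block requires the antisymmetrized trace of five generators, which is nonzero for $N\ge3$.

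The double-trace block has $R^{abcd}\propto\delta^{ac}\delta^{bd}-\delta^{ad}\delta^{bc}$, so $\mathfrak h_R=\mathfrak{so}(N_f)$. The allowed flavor tensors are products of Kronecker deltas with at most one $\varepsilon^{a_1\cdots a_{N_f}}$ [22]. A WZW block exists exactly for $N_f=5$.

For the mixed ansatz, take $R^{abcd}=c\,f^{abe}f^{cde}+d\,(\delta^{ac}\delta^{bd}-\delta^{ad}\delta^{bc})$ with $N\ge3$ and $d\ne0$. As an operator on $\mathfrak{so}(F)$, $R$ acts as $2d$ on the orthogonal complement of $\mathfrak{su}(N)$. So $\mathfrak h_R$ contains this complement. The complement generates a nonzero ideal, which is all of the simple algebra $\mathfrak{so}(N^2-1)$. Eq. (20) then forces $c=0$, because $f^{abe}f^{cde}$ is proportional to a projector onto a proper subspace. There is no mixed theory for any $N\ge3$.

In the two consistent theories the amplitudes exist at every multiplicity. Wherever the soft recursion relation converges it reproduces them, for any choice of shift parameters. This proves, for the full flavor-dressed amplitudes, the shift independence that Ref. [5] tested at low multiplicity.

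## VI. Summary and Outlook

We have classified the tree S-matrices of massless scalars in which every flavor has an Adler zero or a flavor-rotating soft theorem. The complete list of seeds is below, with the consistency condition for the Adler zero.

| Soft block | Legs | Order | Lagrangian term | Condition |
|---|---|---|---|---|
| $R^{abcd}s_{13}+R^{acbd}s_{12}$ | $4$ | $p^2$ | NLSM metric | Eq. (20) |
| $\omega_0^{a_1\cdots a_{D+1}}\varepsilon(p_1,\dots,p_D)$ | $D+1$ | $p^D$ | WZW term | $\mathfrak h_R$-invariance |
| manifest | $4\le n\le k$ | $p^k$ | CCWZ operator | $\mathfrak h_R$-invariance |

The correspondence between soft blocks and Wilson coefficients used in Refs. [5–8] thus holds at all orders. It includes Gram constraints, parity-odd terms and the special relations at small $N_f$. Result 3 also covers theories in which only some of the scalars are Goldstone bosons.

The results are statements about tree amplitudes and formal power series. They do not determine the global form of $G/H$ or the quantization of the WZW coefficient. We have not treated enhanced soft limits, massive particles or particles with spin. In each case the one-leg complex $\mathcal A_{\{j\}}\to\mathbb C$ has a natural replacement, and the analogue of Eq. (9) would be the place to look for further exceptional blocks.

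## Appendix A: The Kinematic Variety

That $X_n$ is an irreducible complete intersection was proved in Ref. [23], and normality is used to control contact terms in Ref. [24]. We give a short argument that also covers the channels. We use two standard facts [15]: a complete intersection is reduced if it is generically smooth, and normal if it is smooth in codimension one. A normal cone is connected and hence irreducible.

Every component of $X_n$ has dimension at least $d_n=n(D-1)-D$. The Jacobian of $(p_i^2,P)$ drops rank only if $\ell_ip_i+v=0$ for all $i$, with $(\ell_i,v)$ not all zero. There are two cases.

- If $v=0$, some $p_i$ vanishes. This locus is a union of copies of $X_{n-1}$.
- If $v\ne0$, all momenta are collinear. This locus has dimension $D+n-3$.

Start from $\dim X_2=D-1$ and use induction. For $D\ge4$, both loci have dimension less than $d_n$ when $n\ge3$, and at most $d_n-3$ when $n\ge4$. So for $n\ge3$ the equations form a regular sequence and $\mathcal R_n$ is reduced. For $n\ge4$ it is a normal domain.

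Now take two different channels $I$ and $J$. Some legs $i,j$ lie on the same side of $I$ and on opposite sides of $J$. Choose $i',j'$ on the other side of $I$, and set all other momenta to zero. Then $P_I^2=s_{ij}$, while $P_J^2$ is $0$, $s_{ii'}$ or $s_{ij'}$. The channel invariants are therefore nonzero and pairwise non-proportional.

It follows that $P_I^2=0$ defines a complete intersection of dimension $d_n-1$. Away from the singular points of $X_n$, its Jacobian drops rank only if
$$
\ell_jp_j+v=0\quad(j\notin I),\qquad \ell_ip_i+v+P_I=0\quad(i\in I).
$$
Then either $P_I=0$, or all momenta on one side are collinear. The first locus is $X_{|I|}\times X_{|I^c|}$, of dimension $d_n-D$. The second, for a side with $m\ge3$ legs and $P_I\ne0$, has dimension $d_n-(m-1)(D-2)$. All singular points thus lie in codimension at least two. The hypersurface is a normal cone, so $P_I^2$ generates a prime ideal.

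## Appendix B: The Coset of an Admissible Algebra

This construction is standard in the theory of homogeneous spaces [18]. Let $G/H$ be the quotient of the local Lie groups of $\mathfrak g$ and $\mathfrak h$. Identify its tangent space $\mathfrak g/\mathfrak h$ with $F$ through $(x,A)\mapsto x$. By Eq. (18), $(0,A)\in\mathfrak h$ acts on $F$ by the antisymmetric matrix $A$. So $\delta_{ab}$ extends to an invariant metric $g_0$. Let $R'$ be its curvature at the origin.

In normal coordinates, $Z=(x,A)\in\mathfrak g$ acts by a Killing field $x+A'\pi+\cdots$, with $A'$ antisymmetric. These fields represent $\mathfrak g$, and they obey Eq. (18) with $A'$ and $R'$ in place of $A$ and $R$.

Put $C_Z=A'-A$. Comparing constant terms in the bracket of $Z$ with $W=(y,B)$ gives $C_Zy=C_Wx$. Setting $x=0$ shows that $C_Z$ depends only on $x$. The tensor $z\cdot C_xy$ is then symmetric in $x,y$ and antisymmetric in $y,z$, so it vanishes. Hence $A'=A$. Comparing linear terms now gives $R'=R$.
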